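\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\title{A short proof of Wiman's conjecture\\ for functions of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

By a real entire or meromorphic function we mean one that commutes with
complex conjugation. We give a short and elementary proof of the following
theorem of Bergweiler, Eremenko and Langley \cite{BEL}.

\begin{thm}\label{main}
If $f$ is a real entire function of infinite order, then $ff''$ has
infinitely many non-real zeros. In particular, if all zeros of $f$ are real,
then $f''$ has infinitely many non-real zeros.
\end{thm}

The second assertion is the main theorem of the preprint version of
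\cite{BEL}, and the first is its published form. Functions of finite order
had been treated earlier in \cite{SS}. Let $LP$ be the Laguerre--P\'olya
class, which consists of the locally uniform limits of real polynomials with
real zeros.
\vspace{.1in}

\noindent
{\bf Theorem A} (Sheil-Small) {\em A real entire function $f$ of finite order
for which $ff''$ has only real zeros belongs to $LP$.}
\vspace{.1in}

\noindent
We do not use Theorem A, but together with Theorem \ref{main} it gives
Wiman's conjecture.

\begin{cor}
Every real entire function $f$ for which $ff''$ has only real zeros belongs
to $LP$.
\end{cor}

The earlier proofs of Theorem \ref{main} known to us start from two tools of
Levin and Ostrovskii \cite{LO}. One is a factorization of $L=f'/f$. The other
is Nevanlinna theory in a half-plane, based on the Tsuji characteristic. To
these they add Sheil-Small's idea of studying the Newton map
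$$F(z)=z-\frac{1}{L(z)}.$$
In \cite{BEL} a non-real asymptotic value of $F$ is first constructed by
counting components of $\{\Im F>0\}$. It is then ruled out by means of Gu's
normality criterion \cite{Gu} and Carleman's estimate for harmonic measure.
The closest work to ours is Langley's later proof of a more general result
\cite[\S4]{La}. He considers $F$ only over the part of the upper half-plane
outside a large disc, where it is a covering. He uses Wiman--Valiron theory to
produce many curves that $L$ maps onto a ray, and obtains a contradiction from
the domains between these curves.

We borrow from \cite{La} this covering and the use of preimages of a ray. From
\cite{SS} we take the map $F$ and the observation that $\Im L<0$ just above a
real zero of $f$. From \cite{BEL} we take the function $z^2L(z)-z$, which
serves to show that $F$ has few asymptotic values.

The main new step is to apply the Julia--Wolff lemma to an inverse branch of
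$F$. A single curve then yields an inequality (Lemma \ref{key}) which forces
the argument of $L-iM$ to be bounded for a suitable constant $M$. From this we
read off directly that $f$ has finite order. No components are counted,
asymptotic values are neither constructed nor excluded, and $L$ is not
factorized. Moreover, only a crude a priori bound for $L$ is now required, and
we prove it from scratch in \S\ref{growthpf}. Thus we use no value
distribution theory, no normality criterion beyond that for bounded functions,
no harmonic measure estimate and no Wiman--Valiron theory. Apart from basic
function theory we quote only Lindel\"of's theorem and the Julia--Wolff lemma.

Write
$$H=\{z:\Im z>0\},\qquad H_R=\{z\in H:|z|>R\},\qquad
\omega(z)=\frac{1+|z|^2}{|\Im z|}.$$
We say that a function $u$ with values in $[-\infty,\infty)$ is {\em tempered}
if $u\le C\omega^N$ in $H_R$ for some positive constants $C,N,R$.
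Theorem \ref{main} is a consequence of the following statement about $L$.

\begin{thm}\label{general}
Let $L$ be a real meromorphic function in the plane, all but finitely many of
whose poles are real and simple with positive residues. If $L'+L^2$ has
finitely many non-real zeros, then $|L|$ is tempered.
\end{thm}

Indeed, suppose that $f$ is real entire and that $ff''$ has finitely many
non-real zeros. Theorem \ref{general} applies to $L=f'/f$, since
$L'+L^2=f''/f$. Integration of $L$ along the path in (\ref{path}) below shows
that $\log^+|f|$ is tempered. By symmetry the same bound holds in the lower
half-plane, and so $f$ has finite order by Lemma \ref{domar}.

\section{Preliminaries}

Fix $R\ge1$. For $z\in H_R$ let $\Gamma_z$ be the path that runs from $iR$ up
the imaginary axis to $i|z|$, and then along the circle about $0$ to $z$,
staying in $H$. Direct computation gives
\begin{equation}\label{path}
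\max_{\Gamma_z}\omega=\omega(z),\qquad
\int_{\Gamma_z}|d\zeta|\le 3|z|\le 3\omega(z),\qquad
\int_{\Gamma_z}\frac{|d\zeta|}{\Im\zeta}\le\log (2\omega(z)).
\end{equation}

Let $G$ be non-constant and meromorphic in the plane, let $\sigma$ be a path
on the Riemann sphere parametrized by $[0,1]$, and let $G(z_0)=\sigma(0)$.
Continue $G^{-1}$ along $\sigma$ from $z_0$, choosing any branch whenever a
multiple point is met. This gives a {\em lift} of $\sigma$ by $G$. Either the
lift is complete, that is, defined on all of $[0,1]$, or it is defined on some
$[0,T)$ and tends to infinity.

The two classical results that we need are the following; see
\cite[Ch.~III]{Ne} and \cite[Ch.~4]{Po}.
\vspace{.1in}

\noindent
{\bf Lindel\"of's theorem.} {\em Let $g$ be bounded and analytic in a domain
$D$.

{\rm (i)} If $D=H$ and $g\to\alpha$ along a path tending to infinity in $H$,
then $g(iy)\to\alpha$ as $y\to+\infty$.

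{\rm (ii)} Suppose that $D$ is bounded by two disjoint simple paths tending to
infinity and an arc joining their initial points. If $g$ is continuous up to
the finite boundary and has a limit along each of the two paths, then these
limits are equal.}
\vspace{.1in}

\noindent
{\bf The Julia--Wolff lemma.} {\em If $\Phi:H\to H$ is analytic, then
$$\lim_{y\to+\infty}\frac{\Phi(iy)}{iy}
=\inf_{\zeta\in H}\frac{\Im\Phi(\zeta)}{\Im\zeta}.$$}

\begin{lem}\label{julia}
Let $\varphi:H_R\to H$ be analytic, and suppose that $\varphi(w)/w\to1$ along
some path tending to infinity in $H_R$. Then
$$\Im(w-\varphi(w))\le R^2/|w|,\qquad w\in H_R.$$
\end{lem}

\noindent{\em Proof.}
The map $\zeta=w+R^2/w$ takes $H_R$ conformally onto $H$. Put
$\Phi(\zeta)=\varphi(w)$. The quotient $q(\zeta)=\Phi(\zeta)/\zeta$ omits
$(-\infty,0]$ and tends to $1$ along a path to infinity. Lindel\"of's theorem
(i), applied to the bounded function $1/(1+\sqrt q\,)$, gives $q(iy)\to1$. By
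the Julia--Wolff lemma, $\Im\varphi(w)\ge\Im(w+R^2/w)$.
\hfill$\Box$
\vspace{.1in}

Write $B(r,u)=\max\{u(z):|z|\le r\}$. The next lemma is an easy case of a
well-known principle, and the method of proof goes back to Domar \cite{Do}.

\begin{lem}\label{domar}
Let $u\ge0$ be continuous and subharmonic in the plane, and let $C,N>0$. If
$u\le C\omega^N$ at all non-real points of large modulus, then
$B(r,u)=O(r^N)$ as $r\to\infty$.
\end{lem}

\noindent{\em Proof.}
After increasing $C$ we have $u\le C\omega^N$ at all non-real points. Given
$r\ge1$, let $(2r-|z|)^Nu(z)$ attain its maximum over $|z|\le2r$ at $a$, where
$|a|<2r$, and put $2d=2r-|a|$. Then $u\le2^Nu(a)$ on the disc $|z-a|\le d$.
With $\delta=2^{-N-2}$, the strip $|\Im z|<\delta d$ covers at most a fraction
$2^{-N-1}$ of this disc. The mean value inequality therefore gives
$$u(a)\le\tfrac12u(a)+C(5r^2)^N(\delta d)^{-N}.$$
Hence $r^NB(r,u)\le(2d)^Nu(a)=O(r^{2N})$.
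\hfill$\Box$
\vspace{.1in}

We also need a weak form of the Denjoy--Carleman--Ahlfors theorem.

\begin{lem}\label{dca}
If $g$ is analytic in $H_R$ and $\log|g|$ is tempered, then $g$ has only
finitely many finite limits along paths tending to infinity in $H$.
\end{lem}

\noindent{\em Proof.}
Let $\log|g|\le C\omega^N$ far out in $H$, and suppose that there are $n+1$
distinct finite limits. We may take the corresponding paths to be simple and
disjoint, starting on a large circle about $0$ and otherwise lying outside it.
Together with arcs of the circle they bound $n$ disjoint domains $D_j$ whose
closures lie in $H_R$. Choose $c>1$ with $|g|<c$ on every $\partial D_j$. Put
$u_j=\log^+|g/c|$ in $D_j$ and $u_j=0$ elsewhere. Each $u_j$ is continuous and
subharmonic in the plane. By Lindel\"of's theorem (ii), $g$ is unbounded in
$D_j$, so that $u_j\not\equiv0$. By Lemma \ref{domar},
$$P(r):=\prod_{j=1}^nB(r,u_j)=O(r^{nN}).$$
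If $D_j$ contains the fraction $\theta_j$ of the circle $|z|=2r$, then the
Poisson integral over this circle gives $B(r,u_j)\le3\theta_jB(2r,u_j)$. Since
$\sum\theta_j\le1$ we have $\prod\theta_j\le n^{-n}$, and so
$P(2r)\ge(n/3)^nP(r)$. As $P(r)>0$ for large $r$, iteration gives
$n\le3\cdot2^N$.
\hfill$\Box$

\section{Proof of Theorem \ref{general}}\label{mainpf}

Let $L$ satisfy the hypotheses, and set
$$F(z)=z-\frac1{L(z)},\qquad F'=\frac{L'+L^2}{L^2}.$$
Then $F$ is real and $F'$ has finitely many non-real zeros. We start from a
bound that is weaker by one logarithm than the one we want. Its proof is given
in \S\ref{growthpf}.

\begin{lem}\label{growth}
The function $\log|L|$ is tempered.
\end{lem}

\begin{lem}\label{branch}
Let $R$ be sufficiently large. If $z_0\in H$ and $w_0=F(z_0)\in H_R$, then
there is an analytic map $\varphi:H_R\to H$ with $\varphi(w_0)=z_0$ and
$F(\varphi(w))=w$.
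\end{lem}

\noindent{\em Proof.}
If $F\to\alpha\in\C$ along a path tending to infinity in $H$, then
$$g(z)=z^2L(z)-z=\frac{zF(z)}{z-F(z)}$$
also tends to $\alpha$ there. By Lemmas \ref{growth} and \ref{dca} there are
finitely many such $\alpha$. Take $R$ so large that the disc $|w|<R$ contains
these $\alpha$ and the values of $F$ at the non-real zeros of $F'$. Consider a
lift by $F$, starting at $z_0$, of a path in $H_R$. It stays in $H$ because
$F$ is real. By the choice of $R$ it meets no zero of $F'$ and does not tend
to infinity. Thus the local inverse of $F$ that takes $w_0$ to $z_0$ can be
continued along every path in the simply connected domain $H_R$, and the
monodromy theorem gives $\varphi$.
\hfill$\Box$
\vspace{.1in}

Fix such an $R\ge1$, with the further properties that $L$ has no poles on
$|z|=R$ and that all poles in $|z|>R$ are real and simple with positive
residues. Fix also
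$$M>\max_{|z|=R}|L(z)|.$$
Since $L$ is real, the points where $L=it$ with $M\le t<\infty$ avoid the
boundary of $H_R$.

\begin{lem}\label{key}
If $z_0\in H_R$ and $L(z_0)=it_0$ with $t_0\ge M$, then $|z_0|\le R^2t_0$.
\end{lem}

\noindent{\em Proof.}
Let $z(t)$ be a lift by $L$ of the ray $\{it:t_0\le t\le\infty\}$, starting at
$z_0$. For finite $t$ it lies in $H_R$. If it were complete, it would end at a
real simple pole $a$ with residue $m>0$. This is impossible, because for $z$
in $H$ near $a$ we have
$$\Im L(z)=\left(-\frac{m}{|z-a|^2}+O(1)\right)\Im z<0.$$
Hence $z(t)$ tends to infinity. Its image under $F$ is
$$w(t)=z(t)+\frac it,$$
so that $w(t)\in H$, $|w(t)|>|z(t)|>R$, and $z(t)/w(t)\to1$.

Let $\varphi$ be the branch from Lemma \ref{branch} with
$\varphi(w(t_0))=z_0$. Since $F$ is locally injective at each point of
$\varphi(H_R)$, we have $\varphi(w(t))=z(t)$ along the whole lift. Thus Lemma
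\ref{julia} applies, and at the point $w(t_0)$ it gives
$$\frac1{t_0}=\Im(w(t_0)-z_0)\le\frac{R^2}{|w(t_0)|}\le\frac{R^2}{|z_0|}.$$
\hfill$\Box$
\vspace{.1in}

Choose $S>\max\{R,R^2M\}$ such that $\pm S$ are not poles of $L$. By Lemma
\ref{key}, the function $L-iM$ has neither zeros nor poles in
$\{z\in H:|z|\ge S\}$. Let $\theta$ be a continuous branch of $\arg(L-iM)$ on
this set.

\begin{lem}\label{arg}
The function $\theta$ is bounded.
\end{lem}

\noindent{\em Proof.}
On the closed upper semicircle $|z|=S$ the function $L-iM$ is continuous and
non-zero. Hence $|\theta|\le K$ on the open semicircle, for some $K$.

Suppose that $z_0\in H_S$ and $\theta(z_0)\in\pi/2+2\pi\Z$. This means that
$L(z_0)=it_0$ with $t_0>M$. Lift the segment from $it_0$ down to $iM$ by $L$,
starting at $z_0$. If the lift stayed in $H_S$, it would be bounded by Lemma
\ref{key}. It would then be complete and end at a zero of $L-iM$ in $H_S$,
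which does not exist. As the lift avoids the real axis, it must reach the
semicircle. Until it first does so, $\theta$ is constant on it, and therefore
$|\theta(z_0)|\le K$.

Thus $\theta$ omits the values $\pi/2+2\pi k$ for all integers $k$ of large
modulus. A continuous function on a connected set with this property is
bounded.
\hfill$\Box$
\vspace{.1in}

The analytic function $\ell=\log(L-iM)$ now has bounded imaginary part in
$H_S$. If $z\in H$ and $|z|\ge2S$, then $H_S$ contains the open disc of radius
$\frac12\Im z$ about $z$, and so $|\ell'(z)|\le C/\Im z$ with $C$ independent
of $z$. Integrating along the path $\Gamma_z$ that starts at $2iS$, we obtain
from (\ref{path})
$$\log|L(z)-iM|\le C\log\omega(z)+O(1),\qquad z\in H_{2S}.$$
Hence $|L|$ is tempered, which proves Theorem \ref{general}.
\hfill$\Box$

\section{Proof of Lemma \ref{growth}}\label{growthpf}

The point is that $\log|L'+L^2|$, although it need not have constant sign,
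obeys an inequality of Harnack type. This is akin to the normality criteria in
\cite{BL,Gu,Sch}, and we prove it by rescaling in the spirit of Zalcman and
Pang \cite{Za}. The limit will be a form of Bessel's equation, about which we
need one classical fact.

\begin{lem}\label{bessel}
If $b,c\in\C\setminus\{0\}$, then every solution of $y''(s)=ce^{bs}y(s)$ has a
zero in $\C$.
\end{lem}

\noindent{\em Proof.}
An affine change of variable reduces the equation to $y''=e^sy$. The solutions
are then $y=\alpha y_0+\beta(sy_0+y_1)$, where
$$y_0(s)=\sum_{k=0}^\infty\frac{e^{ks}}{k!^2},\qquad
y_1(s)=-2\sum_{k=1}^\infty\Big(1+\frac12+\dots+\frac1k\Big)
\frac{e^{ks}}{k!^2}.$$
The function $y_0(s)=J_0(2ie^{s/2})$ has zeros, which settles the case
$\beta=0$. If $\beta\ne0$, then $y(s+2\pi in)/(2\pi in)\to\beta y_0(s)$ locally
uniformly as $n\to\infty$, and $y$ has zeros by Hurwitz's theorem.
\hfill$\Box$

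\begin{lem}\label{local}
Let $\Lambda$ be analytic on $|z|\le1$, and put $Q=\Lambda'+\Lambda^2$.

{\rm (a)} We have $|\Lambda(0)|\le4+\max_{|z|\le1}|Q(z)|^{1/2}$.

{\rm (b)} If $Q$ has no zeros in $|z|\le1$, then $u=\log|Q|$ satisfies
$$|u(z)|\le C(1+|u(0)|),\qquad |z|\le\tfrac12,$$
where $C$ is an absolute constant.
\end{lem}

\noindent{\em Proof.}
(a) Let $(1-|z|)|\Lambda(z)|$ attain its maximum $m$ at $a$, where
$d=1-|a|>0$. Then $|\Lambda|\le2m/d$ on $|z-a|\le d/2$, and Cauchy's estimate
gives $|\Lambda'(a)|\le4m/d^2$. Hence
$$m^2=d^2|Q(a)-\Lambda'(a)|\le|Q(a)|+4m,$$
so that $|\Lambda(0)|\le m\le4+|Q(a)|^{1/2}$.

(b) If there is no such $C$, then there are functions $\Lambda_n$, with
corresponding $Q_n$ and $u_n$, such that
$$\max_{|z|\le1}\,(1-|z|)^5|u_n(z)|>n(1+|u_n(0)|).$$
The maximum is attained at a point $z_n$ with $0<|z_n|<1$. Put
$\lambda_n=|u_n(z_n)|$ and $\rho_n=(1-|z_n|)/2$. Since
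$(2\rho_n)^5\lambda_n>n$, we have $\lambda_n\to\infty$ and
$\log\rho_n=o(\lambda_n)$. By maximality, and because the gradient of
$(1-|z|)^5|u_n(z)|$ vanishes at $z_n$,
\begin{equation}\label{max}
|u_n(z)|\le32\lambda_n\quad(|z-z_n|\le\rho_n),\qquad
\rho_n|\nabla u_n(z_n)|=\tfrac52\lambda_n.
\end{equation}

Let $f_n=\exp\int\Lambda_n$ and $g_n(\zeta)=f_n(z_n+\rho_n\zeta)$ for
$|\zeta|<1$. Then $g_n$ has no zeros, and we may write
$$\frac{g_n''(\zeta)}{g_n(\zeta)}=\rho_n^2Q_n(z_n+\rho_n\zeta)
=e^{h_n(\zeta)},\qquad|\Im h_n(0)|\le\pi,$$
with $h_n$ analytic. By (\ref{max}), the real parts of the $h_n/\lambda_n$ are
uniformly bounded. Passing to a subsequence, we get $h_n/\lambda_n\to h$
locally uniformly, where
$$|\Re h(0)|=1,\qquad|h'(0)|=\tfrac52.$$
If $\Re h$ had no zero, Schwarz's lemma would give $|h'(0)|\le2$. So the open
set $h(\{|\zeta|<1\})$ meets the imaginary axis. As $h$ has only countably many
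critical values, there is a point $a$ with $\Re h(a)=0$ and $b=h'(a)\neq0$.

By Hurwitz's theorem there are points $a_n\to a$ with
$$h_n(a_n)=\lambda_nh(a)+2\log\lambda_n.$$
The functions $G_n(s)=g_n(a_n+s/\lambda_n)$ are zero-free on discs that
exhaust the plane. Since $h_n'/\lambda_n\to h'$ near $a$, along a further
subsequence we have
$$\frac{G_n''(s)}{G_n(s)}
=e^{\lambda_nh(a)}\exp\big(h_n(a_n+s/\lambda_n)-h_n(a_n)\big)\to ce^{bs}$$
locally uniformly in $\C$, where $|c|=1$. Multiply $G_n$ by a constant so that
$|G_n(0)|+|G_n'(0)|=1$. Solutions of a linear differential equation depend
continuously on the coefficients and the initial values. Hence a subsequence
of $(G_n)$ converges locally uniformly to a non-trivial solution of
$y''=ce^{bs}y$. This solution is zero-free by Hurwitz's theorem, contrary to
Lemma \ref{bessel}.
\hfill$\Box$
\vspace{.1in}

We can now prove Lemma \ref{growth}. Put $Q=L'+L^2$, and take $R_0\ge1$ such
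that $L$ has no poles and $Q$ has no zeros in $H_{R_0}$. For $a\in H_{2R_0}$
and $r=\frac12\Im a$, Lemma \ref{local} applies to
$$\Lambda_a(\zeta)=rL(a+r\zeta),\qquad
\Lambda_a'(\zeta)+\Lambda_a(\zeta)^2=r^2Q(a+r\zeta).$$
By part (b), the function $v(z)=1+\big|\log|(\Im z)^2Q(z)|\big|$ satisfies
\begin{equation}\label{step}
v(z)\le C_1v(a)\qquad\mbox{for }\ |z-a|\le\tfrac14\Im a,
\end{equation}
with $C_1$ independent of $a$. By (\ref{path}), we can pass from $3iR_0$ to any
$z\in H_{3R_0}$ in $O(\log\omega(z))$ steps of this kind along $\Gamma_z$.
Therefore $v$ is tempered, and so is $\log|Q|$. Part (a) gives
$$|L(a)|\le\frac4r+\max_{|z-a|\le r}|Q(z)|^{1/2}.$$
Since $1/r\le2\omega(a)$, and $\omega(z)=O(\omega(a))$ for $|z-a|\le r$, it
follows that $\log|L|$ is tempered.
\hfill$\Box$
\vspace{.1in}

\noindent{\em Remark.}
The proof of Theorem \ref{main} is now complete. A reader willing to quote
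Gu's theorem \cite{Gu} can dispense with Lemmas \ref{bessel} and \ref{local}.
That theorem says that the meromorphic functions $g$ on a disc with $g\ne0$
and $g'\ne1$ form a normal family. Applied to $g=1/\Lambda_a$, it gives a
constant $K$ such that each $\Lambda_a$ satisfies either $|\Lambda_a|\ge1$
throughout $|\zeta|\le\frac34$ or $|\Lambda_a|\le K$ throughout this disc. By
Harnack's inequality, (\ref{step}) then holds for
$v(z)=1+\log^+|L(z)\Im z|$, and Lemma \ref{growth} follows as before.

This variant, like \S\ref{mainpf}, needs only that $L+L'/L$ has finitely many
non-real zeros. It therefore also yields Theorem 1.2 of the preprint
\cite{BEL}, which states the following. If $L$ is as here and $L=\psi\phi$,
with $\phi$ real entire and with $\psi\equiv1$ or $\psi(H)\subset H$, then
$\phi$ is a polynomial. Indeed, $1/|\psi|=O(\omega)$ in $H$ by Schwarz's
lemma, so $|\phi|$ is tempered, and Lemma \ref{domar} applies to $u=|\phi|$.

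\end{document}
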